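\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem*{qtheorem}{Theorem}

\newcommand{\ical}{\mathcal I}
\newcommand{\jcal}{\mathcal J}
\newcommand{\tcal}{\mathcal T}
\newcommand{\pbb}{\mathbb P}
\newcommand{\rh}{\widehat r}
\newcommand{\ah}{\widehat a}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fn}{\operatorname{Fn}}
\newcommand{\ro}{\operatorname{RO}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title[Degrees of resolvability and almost resolvability]
{The possible degrees of resolvability and almost resolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rh(X)$ (resp.\ $\ah(X)$) be the least cardinal $\nu$ such that
the space $X$ is not $\nu$-resolvable (resp.\ not almost
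$\nu$-resolvable). Juh\'asz, Shelah and Soukup constructed, for every
infinite $\kappa$, a space of dispersion character $\kappa$ with
$\rh=\omega_1$ and $\ah=(2^\kappa)^+$.

We show, in ZFC, that a pair $\langle\lambda,\mu\rangle$ of
uncountable cardinals equals $\langle\rh(X),\ah(X)\rangle$ for some
space $X$ of dispersion character $\kappa$ if and only if $\lambda$
and $\mu$ are regular, $\lambda\le\kappa^+$ and
$\lambda\le\mu\le(2^\kappa)^+$. The main step solves a problem of
Juh\'asz, Soukup and Szentmikl\'ossy: if $\lambda$ is any singular
cardinal, then a space that is $\nu$-resolvable for all $\nu<\lambda$
is $\lambda$-resolvable.
\end{abstract}

\maketitle

Let $X$ be a non-empty topological space and $\nu$ a cardinal. One
calls $X$ {\em $\nu$-resolvable} if there is a disjoint family of
$\nu$ dense subsets of $X$, and {\em almost $\nu$-resolvable} if there
is a family of $\nu$ dense subsets whose pairwise intersections are
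nowhere dense. We put
\begin{align*}
\rh(X)&=\min\{\nu: X\text{ is not $\nu$-resolvable}\},\\
\ah(X)&=\min\{\nu: X\text{ is not almost $\nu$-resolvable}\}.
\end{align*}
The least size of a non-empty open subset of $X$ is its {\em dispersion
character} $\Delta(X)$. By taking traces on an open set of this size
we see that
\begin{equation}\label{eq:bounds}
\rh(X)\le\Delta(X)^+\quad\text{and}\quad
\rh(X)\le\ah(X)\le\bigl(2^{\Delta(X)}\bigr)^+.
\end{equation}
No separation axioms are assumed unless they are mentioned.

Juh\'asz, Soukup and Szentmikl\'ossy showed in \cite{d-forced} that
every uncountable regular cardinal is the value of $\rh$ at some
0-dimensional $T_2$ space. They also realized $\Delta(X)=\kappa$ and
$\ah(X)=\nu^+$ whenever $\omega\le\kappa\le\nu\le2^\kappa$, see
\cite[Theorem 5.3]{d-forced}. Juh\'asz, Shelah and Soukup then proved
that the two invariants of an $\omega$-resolvable space can be as far
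apart as \eqref{eq:bounds} allows. In our notation their result is the
following. (A set is {\em $\kappa$-dense} if it has at least $\kappa$
points in every non-empty open set.)

\begin{qtheorem}[{\cite[Theorem 3]{JShS}}]
If $\kappa\ge\omega$, then the Cantor cube of weight $2^\kappa$ has a
$\kappa$-dense subspace $X$ with $|X|=\kappa$, $\rh(X)=\omega_1$ and
$\ah(X)=(2^\kappa)^+$.
\end{qtheorem}

Later Comfort and Hu \cite{CoHu} obtained related examples by refining
a given Tychonov topology without changing its dispersion character.
Under suitable assumptions on that topology, they found refinements
with a prescribed regular value of $\rh$, as well as refinements with
$\rh\le\Delta$ and $\ah>\Delta^+$.

To list all possible values of $\langle\Delta,\rh,\ah\rangle$ one has
to know whether $\rh$ can be singular. This was asked in
\cite{d-forced} and again in \cite[Section 2]{spread}, where it is
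counted among the outstanding open problems of the subject.

\begin{problem}\label{pr:sing}
Let $\lambda$ be a singular cardinal. Does $\nu$-resolvability for all
$\nu<\lambda$ imply $\lambda$-resolvability?
\end{problem}

Illanes \cite{Il} proved the corresponding implication for
$\lambda=\omega$, and Bhaskara Rao \cite{Ba} proved it for all
$\lambda$ of countable cofinality. For uncountable cofinality there is
a partial result in \cite[Section 2]{spread}. It assumes in addition
that the space has no $\cf(\lambda)$ disjoint non-empty open sets, and
that each of its dense subspaces of dispersion character at least
$\lambda$ is $\nu$-resolvable for all $\nu<\lambda$. To our knowledge
the general case has remained open. We settle it, together with its
analogue for almost resolvability.

\begin{theorem}\label{tm:sing}
Let $\lambda$ be a singular cardinal. If a space is $\nu$-resolvable
(resp.\ almost $\nu$-resolvable) for every $\nu<\lambda$, then it is
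$\lambda$-resolvable (resp.\ almost $\lambda$-resolvable).
\end{theorem}

This leads to a complete description. The theorem of \cite{JShS}
quoted above is contained in the case $\lambda=\omega_1$,
$\mu=(2^\kappa)^+$ of the implication (ii)$\Rightarrow$(iii) below. As
usual, a space is {\em crowded} if it has no isolated points.

\begin{theorem}\label{tm:main}
For an infinite cardinal $\kappa$ and uncountable cardinals $\lambda$
and $\mu$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Some space $X$ satisfies $\Delta(X)=\kappa$, $\rh(X)=\lambda$
and $\ah(X)=\mu$.
\item Both $\lambda$ and $\mu$ are regular, $\lambda\le\kappa^+$ and
$\lambda\le\mu\le(2^\kappa)^+$.
\item The Cantor cube of weight $2^\kappa$ has a $\kappa$-dense
subspace $X$ of size $\kappa$ such that every non-empty crowded
subspace $Z$ of $X$, in particular $X$ itself, satisfies
$\Delta(Z)=\kappa$, $\rh(Z)=\lambda$ and $\ah(Z)=\mu$.
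\end{enumerate}
\end{theorem}

We need three tools for Theorem \ref{tm:sing}. The first is classical
and will take care of almost resolvability.

\begin{qtheorem}[Erd\H os and Tarski \cite{ET}]
Let $\lambda$ be singular. If a Boolean algebra has $\nu$ pairwise
disjoint non-zero elements for every $\nu<\lambda$, then it has
$\lambda$ such elements.
\end{qtheorem}

Applied to a quotient algebra, this only produces sets that are
disjoint modulo an ideal. To get sets that are actually disjoint we
use the following coloring of a complete graph. The sets $b_\delta$ in
its proof come from Shelah's construction of partial squares
\cite[Section 4]{Sh}, and the pressing down argument is the one behind
Stone's non-$\sigma$-discrete metric space of size $\omega_1$, see
\cite{St}.

\begin{lemma}\label{lm:color}
For every singular cardinal $\lambda$ there are an infinite cardinal
$\varrho<\lambda$ and a map $c:[\varrho]^2\to\lambda$ such that
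\begin{enumerate}[\upshape(a)]
\item every cycle in the complete graph on $\varrho$ has two edges of
the same color;
\item for every $k:\varrho\to\lambda$ there is
$e=\{\alpha,\beta\}\in[\varrho]^2$ with
$c(e)>\max\{k(\alpha),k(\beta)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\cf(\lambda)$ and $\varrho=\theta^{++}$. Then
$\varrho<\lambda$, because $\lambda$ is a limit cardinal above
$\theta$. Write each $\alpha<\varrho$ as the union of a continuous
non-decreasing chain $\langle a^\alpha_i:i<\theta^+\rangle$ of sets of
size at most $\theta$. Any two such chains with the same union agree
on a club. So for $\alpha<\delta<\varrho$ we have
$a^\delta_i\cap\alpha=a^\alpha_i$ for club many $i<\theta^+$.

For each $\delta<\varrho$ of cofinality $\theta$ fix a cofinal set
$L_\delta\subset\delta$ of size $\theta$. Intersecting $\theta$ clubs,
we find $i(\delta)<\theta^+$ such that
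$b_\delta=a^\delta_{i(\delta)}$ satisfies
\[
L_\delta\subset b_\delta\quad\text{and}\quad
b_\delta\cap\alpha=a^\alpha_{i(\delta)}
\text{ for all }\alpha\in L_\delta.
\]
The order type of $b_\delta$ is less than $\theta^+$ and has
cofinality $\theta$. Hence there is a stationary set $S\subset\varrho$
of such ordinals $\delta$ on which $i(\delta)$ has a constant value
$i$ and the order type of $b_\delta$ has a constant value $\sigma$. As
$|S|=\varrho$, it is enough to define the coloring on $[S]^2$.

Fix strictly increasing sequences $\langle\sigma_l:l<\theta\rangle$
and $\langle\lambda_l:l<\theta\rangle$ cofinal in $\sigma$ and
$\lambda$, respectively. Let $b_\delta(l)$ be the initial segment of
$b_\delta$ of order type $\sigma_l$. Since $\sup b_\delta=\delta$, for
distinct $\delta,\delta'\in S$ there is a least $l$ with
$b_\delta(l)\ne b_{\delta'}(l)$. For this $l$ we set
$c(\{\delta,\delta'\})=\lambda_l$.

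To see (a), let $\lambda_l$ be the least color on a given cycle. As
$\delta$ goes round the cycle, the set $b_\delta(l)$ changes exactly
along the edges of color $\lambda_l$. It returns to its initial value,
so it cannot change just once.

To see (b), let $k:S\to\lambda$ be given. For $\delta\in S$ choose
$l(\delta)<\theta$ with $k(\delta)<\lambda_{l(\delta)}$, and then
$\alpha(\delta)\in L_\delta$ with
$b_\delta(l(\delta))\subset\alpha(\delta)$. By Fodor's lemma there are
distinct $\delta,\delta'\in S$ with
$\alpha(\delta)=\alpha(\delta')=\alpha$ and $l(\delta)=l(\delta')=l$.
For each $m\le l$, both $b_\delta(m)$ and $b_{\delta'}(m)$ are the
initial segment of $a^\alpha_i$ of order type $\sigma_m$. Therefore
$c(\{\delta,\delta'\})>\lambda_l>\max\{k(\delta),k(\delta')\}$.
\end{proof}

The third tool assembles dense sets from somewhere dense ones. We
state it in terms of forcing with the complete Boolean algebra
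$\ro(X)$ of regular open subsets of $X$. As usual, statements about
generic extensions abbreviate statements about Boolean values, so all
our arguments take place in ZFC. It will be important that finite
meets in $\ro(X)$ are ordinary intersections: finitely many conditions
with a common point are compatible.

For $A\subset X$ write $A^*=\operatorname{int}\overline A$. Thus $A$ is
dense iff $A^*=X$, and nowhere dense iff $A^*=\emptyset$. For
$A,B\subset X$ and $U\in\ro(X)$ we have the standard identities
\begin{equation}\label{eq:star}
(A\cup B)^*=A^*\vee B^*\quad\text{and}\quad(A\cap U)^*=A^*\cap U.
\end{equation}
If $G\subset\ro(X)$ is generic over the ground model $V$, we call a
set $A\in\mathcal P(X)^V$ {\em large} if $A^*\in G$, where $A^*$ is
computed in $V$. By \eqref{eq:star}, the sets that are not large form
an ideal of the Boolean algebra $\mathcal P(X)^V$. This ideal contains
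all the nowhere dense sets of $V$ and none of the dense ones.

\begin{lemma}\label{lm:mix}
Let $\lambda$ be a cardinal. Assume that $\ro(X)$ forces the existence
of a sequence $\langle A_\zeta:\zeta<\lambda\rangle$ of large sets
whose pairwise intersections are empty (resp.\ not large). Then $X$ is
$\lambda$-resolvable (resp.\ almost $\lambda$-resolvable).
\end{lemma}

\begin{proof}
By the maximum principle we may fix a name for such a sequence. For
$\zeta<\lambda$ and $A\subset X$ put
\[
U(\zeta,A)=\bv{\dot A_\zeta=\check A}\in\ro(X)\quad\text{and}\quad
D_\zeta=\bigcup_{A\subset X}\bigl(A\cap U(\zeta,A)\bigr).
\]
For fixed $\zeta$ the open sets $U(\zeta,A)$ are pairwise disjoint and
their union is dense. Also $U(\zeta,A)\subset A^*$, so
$A\cap U(\zeta,A)$ is dense in $U(\zeta,A)$. Thus $D_\zeta$ is dense
in $X$.

Let $\zeta\ne\eta$. The non-empty sets of the form
$W=U(\zeta,A)\cap U(\eta,B)$ are open and cover $D_\zeta\cap D_\eta$,
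and for each of them
\[
D_\zeta\cap D_\eta\cap W=A\cap B\cap W.
\]
In the first case $W$ forces $\check A\cap\check B=\emptyset$, so
$A\cap B=\emptyset$. Hence $D_\zeta\cap D_\eta=\emptyset$. In the
second case $W$ forces that $A\cap B$ is not large, that is,
$W\cap(A\cap B)^*=\emptyset$. So $A\cap B\cap W$ is nowhere dense by
\eqref{eq:star}. Thus $D_\zeta\cap D_\eta$ is covered by open sets on
which its trace is nowhere dense, and hence is itself nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sing}]
Let $X$ satisfy one of the two hypotheses and let $G\subset\ro(X)$ be
an arbitrary generic filter. We have to find in $V[G]$ a sequence as
in the corresponding case of Lemma \ref{lm:mix}.

If $\lambda$ is not a cardinal in $V[G]$, then $\nu=|\lambda|^{V[G]}$
is a cardinal of $V$ below $\lambda$. We take a family witnessing the
(almost) $\nu$-resolvability of $X$ in $V$ and enumerate it in $V[G]$,
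without repetitions, in type $\lambda$. So we may assume that
$\lambda$ is a cardinal in $V[G]$. It is then singular there.

Suppose first that $X$ is almost $\nu$-resolvable in $V$ for all
$\nu<\lambda$. In $V[G]$, the quotient of $\mathcal P(X)^V$ by the
ideal of non-large sets has $\nu$ disjoint non-zero elements for each
cardinal $\nu<\lambda$. By the Erd\H os--Tarski theorem it has
$\lambda$ of them, and their representatives form the required
sequence.

Suppose from now on that $X$ is $\nu$-resolvable in $V$ for all
$\nu<\lambda$. Apply Lemma \ref{lm:color} {\em in $V[G]$} to obtain
$\varrho$ and $c$. Choose a name $\dot c$ for $c$ and a condition
$U\in G$ forcing that $\dot c$ maps $[\varrho]^2$ into $\lambda$ and
satisfies (a).

We next work in $V$. Let
\[
\tcal=\{\langle\gamma,e,\xi\rangle:\xi<\gamma<\lambda,\
e\in[\varrho]^2\}.
\]
Fewer than $\lambda$ members of $\tcal$ have any given first
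coordinate. So we can choose dense sets $D(t)\subset X$ for
$t\in\tcal$ such that $D(t)\cap D(t')=\emptyset$ whenever $t\ne t'$
have the same first coordinate. For $t=\langle\gamma,e,\xi\rangle$ put
\[
W(t)=U\cap\bv{\dot c(\check e)=\check\gamma}\quad\text{and}\quad
P(t)=D(t)\cap W(t).
\]
Then $P(t)^*=W(t)$ by \eqref{eq:star}. For $x\in X$ let
$\tcal_x=\{t\in\tcal:x\in P(t)\}$.

\begin{claim}\label{cl:forest}
For each $x\in X$ there is a one-to-one map $o_x:\tcal_x\to\varrho$
such that $o_x(t)\in e$ whenever
$t=\langle\gamma,e,\xi\rangle\in\tcal_x$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take finitely many distinct triples
$t_j=\langle\gamma_j,e_j,\xi_j\rangle$, $j\le n$, from $\tcal_x$. The
ordinals $\gamma_j$ are distinct, because $x$ lies in every $D(t_j)$.
The regular open set $\bigcap_{j\le n}W(t_j)$ contains $x$, so it is a
non-zero condition below $U$, and it forces $\dot c(e_j)=\gamma_j$ for
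all $j\le n$. Consequently the edges $e_j$ are distinct and, by (a),
they do not form a cycle.

Thus the map sending a triple to its second coordinate is a bijection
of $\tcal_x$ onto the edge set of a forest on $\varrho$. Choose a root
in each component of this forest, and let $o_x(t)$ be that endpoint of
the edge of $t$ which is farther from the root. In a rooted tree
different edges have different farther endpoints, so $o_x$ is
one-to-one.
\end{proof}

Still in $V$, fix such maps $o_x$, and for $\alpha<\varrho$ and
$t\in\tcal$ set
\[
A_\alpha(t)=\{x\in P(t):o_x(t)=\alpha\}.
\]
Since every $o_x$ is one-to-one, for each fixed $\alpha$ the sets
$A_\alpha(t)$, $t\in\tcal$, are pairwise disjoint. Moreover,
\begin{equation}\label{eq:split}
P(t)=A_\alpha(t)\cup A_\beta(t)\quad\text{if }
t=\langle\gamma,\{\alpha,\beta\},\xi\rangle.
\end{equation}
We now return to $V[G]$ and put
$I_\alpha=\{t\in\tcal:A_\alpha(t)\text{ is large}\}$.

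\begin{claim}
In $V[G]$ we have $|I_\alpha|\ge\lambda$ for some $\alpha<\varrho$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise $k(\alpha)=(|I_\alpha|+\omega)^+$ defines a map
$k:\varrho\to\lambda$. By (b) there is an edge $e=\{\alpha,\beta\}$
whose color $\gamma=c(e)$ exceeds both $k(\alpha)$ and $k(\beta)$.
Let $\xi<\gamma$ and $t=\langle\gamma,e,\xi\rangle$. Then $W(t)\in G$,
so $P(t)$ is large, and \eqref{eq:split} gives
$t\in I_\alpha\cup I_\beta$. As $\xi<\gamma$ was arbitrary,
\[
|\gamma|\le|I_\alpha\cup I_\beta|<\max\{k(\alpha),k(\beta)\}\le|\gamma|,
\]
a contradiction.
\end{proof}

For such an $\alpha$ the family $\{A_\alpha(t):t\in I_\alpha\}$
contains $\lambda$ pairwise disjoint large sets. So Lemma \ref{lm:mix}
applies and $X$ is $\lambda$-resolvable.
\end{proof}

We turn to the examples. Their construction is a variant of the method
of $\mathcal D$-forced spaces from \cite{d-forced} and of the
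$\mathcal{KID}$ expansions of Hu and Comfort, see \cite{CoHu}. In
particular, we borrow from these the way partitions are modified to
make given sets closed discrete. The proof of Claim \ref{cl:ideal}
uses the idea of the first claim in \cite{JShS}. In order to prescribe
both invariants at once we work with two nested ideals: the smaller
one bounds $\rh$ and the larger one bounds $\ah$.

A family of partitions of $\kappa$ is {\em $\kappa$-independent} if
any finitely many sets taken from distinct members of the family have
$\kappa$ points in common. By the Hewitt--Marczewski--Pondiczery
theorem, every infinite $\kappa$ carries a $\kappa$-independent family
of $2^\kappa$ partitions into $\kappa$ parts, see
\cite[Fact 3.2]{d-forced}. By merging parts, we may give each of these
partitions any number of parts between $2$ and $\kappa$.

\begin{proof}[Proof of Theorem \ref{tm:main}]
The implication (iii)$\Rightarrow$(i) is trivial, and
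(i)$\Rightarrow$(ii) follows from \eqref{eq:bounds} and Theorem
\ref{tm:sing}. So assume (ii).

Let $R$, $S$, $T$ be disjoint sets of size $2^\kappa$. Put $\nu_i=2$
for $i\in R$. Let $\langle\nu_i:i\in S\rangle$ list the cardinals in
$[2,\lambda)$ and let $\langle\nu_i:i\in T\rangle$ list the cardinals
in $[2,\mu)$, each of them infinitely often. We have $\nu_i\le\kappa$
for $i\in S$ and $\nu_i\le2^\kappa$ for $i\in T$. Hence we can fix a
$\kappa$-independent family on $\kappa$ that consists of
\begin{itemize}
\item one partition $\langle E_i^\alpha:\alpha<\nu_i\rangle$ for each
$i\in R\cup S$, and
\item one partition $\langle E_i^\alpha,\kappa\setminus
E_i^\alpha\rangle$ for each pair $\langle i,\alpha\rangle$ with
$i\in T$ and $\alpha<\nu_i$.
\end{itemize}
By a {\em cell} we mean an intersection of finitely many sets taken
from distinct partitions of this family. Let $\pbb$ be the set of
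finite functions $p$ with $\dom p\subset R\cup S\cup T$ and
$p(i)<\nu_i$ for all $i\in\dom p$. For $p\in\pbb$ the set
\[
E[p]=\bigcap\{E_i^{p(i)}:i\in\dom p\}
\]
is a cell, where $E[\emptyset]=\kappa$. Each of our partitions has
fewer than $\lambda$ parts, and each $\nu_i$ is less than $\mu$. Since
$\lambda$ and $\mu$ are regular and uncountable, the $\Delta$-system
lemma yields the following.
\begin{enumerate}[(A)]
\item In any $\lambda$-sequence of cells there are two terms whose
intersection is a cell.
\item In any $\mu$-sequence of members of $\pbb$ there are two terms
whose union is in $\pbb$.
\end{enumerate}

By Zorn's lemma, let $\ical$ be maximal among the ideals on $\kappa$
that include $[\kappa]^{<\kappa}$ and contain no cell. If
$Y\subset\kappa$ is not in $\ical$, then the ideal generated by
$\ical\cup\{Y\}$ contains a cell. In other words,
\begin{equation}\label{eq:cell}
Y\notin\ical\ \text{ implies that }\ Q\setminus Y\in\ical
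\text{ for some cell }Q.
\end{equation}

\begin{claim}\label{cl:ideal}
There is an ideal $\jcal\supset\ical$ on $\kappa$ such that
\begin{enumerate}[\upshape(J1)]
\item $E_i^\alpha\cap E_i^\beta\in\jcal$ whenever $i\in T$ and
$\alpha<\beta<\nu_i$;
\item $E[p]\notin\jcal$ for all $p\in\pbb$;
\item if $Y\subset\kappa$ is not in $\jcal$, then
$E[p]\setminus Y\in\jcal$ for some $p\in\pbb$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\jcal_0$ be generated by $\ical$ and the sets in (J1). We show
that it satisfies (J2). Let $p\in\pbb$ and let
$F=\bigcup_{m<n}(E_{i_m}^{\alpha_m}\cap E_{i_m}^{\beta_m})$ be a finite
union of sets as in (J1). Pick $\gamma_m\in\{\alpha_m,\beta_m\}$ so
that $\langle i_m,\gamma_m\rangle\notin p$. Then
\[
E[p]\cap\bigcap_{m<n}\bigl(\kappa\setminus E_{i_m}^{\gamma_m}\bigr)
\]
is a cell included in $E[p]\setminus F$. So
$E[p]\setminus F\notin\ical$, and as $F$ was arbitrary,
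$E[p]\notin\jcal_0$.

Now extend $\jcal_0$ to an ideal $\jcal$ that is maximal with respect
to (J2). Maximality gives (J3), just as it gave \eqref{eq:cell}.
\end{proof}

List $\jcal\times\kappa$ as $\{\langle Y_i,x_i\rangle:i\in R\}$,
repetitions being allowed, and for $i\in R$ put
\[
C_i^0=(E_i^0\setminus Y_i)\cup\{x_i\}\quad\text{and}\quad
C_i^1=\kappa\setminus C_i^0.
\]
Our space $X$ is $\kappa$ with the topology generated by these sets.
It has a base consisting of the sets
$C[\varepsilon]=\bigcap\{C_i^{\varepsilon(i)}:i\in\dom\varepsilon\}$,
where $\varepsilon$ runs over the set $\fn(R,2)$ of finite partial
functions from $R$ to $2$. Since $\jcal$ contains all finite sets,
\begin{equation}\label{eq:same}
C[\varepsilon]\mathbin{\triangle}E[\varepsilon]\in\jcal
\quad\text{for all }\varepsilon\in\fn(R,2).
\end{equation}
For $p\in\pbb$ we write $U_p=C[p\restriction R]$. A set of the form
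$(E[p]\cap U_p)\setminus Y$ with $Y\in\jcal$ will be called a
{\em $p$-piece}. By (J3), every subset of $X$ that is not in $\jcal$
includes a $p$-piece for some $p$.

\begin{claim}\label{cl:top}
The space $X$ is homeomorphic to a $\kappa$-dense subspace of $2^R$.
Every $p$-piece is dense in $U_p$. The nowhere dense subsets of $X$
are exactly the members of $\jcal$, and they are closed discrete.
\end{claim}

\begin{proof}[Proof of the Claim]
If $Y\in\jcal$ and $x\in X$, then $\langle Y,x\rangle=\langle
Y_i,x_i\rangle$ for some $i\in R$, and $C_i^0$ is a neighbourhood of
$x$ with $C_i^0\cap Y\subset\{x\}$. So $Y$ is closed discrete. Taking
singletons for $Y$, we also see that the partitions
$\langle C_i^0,C_i^1\rangle$ separate points. They therefore define an
embedding of $X$ into $2^R$. By \eqref{eq:same} and (J2), no
$C[\varepsilon]$ is in $\jcal$. Hence $|C[\varepsilon]|=\kappa$, and
the image of $X$ is $\kappa$-dense. It also follows that the members
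of $\jcal$ have empty interior, so, being closed, they are nowhere
dense.

Let $K$ be a $p$-piece and $p\restriction R\subset\varepsilon\in
\fn(R,2)$. Then $K\cap C[\varepsilon]$ equals $E[p\cup\varepsilon]$
modulo $\jcal$, so it is non-empty by (J2). Thus $K$ is dense in the
non-empty open set $U_p$. In particular, every set outside $\jcal$ is
somewhere dense.
\end{proof}

For the rest of the proof fix a non-empty crowded subspace $Z$ of $X$.
A nowhere dense subset of $Z$ is nowhere dense in $X$, and a closed
discrete subset of the crowded space $Z$ is nowhere dense in $Z$. So,
by Claim \ref{cl:top}, a subset of $Z$ is nowhere dense in $Z$ iff it
belongs to $\jcal$. In particular, no dense subset of $Z$ and no
non-empty open subset of $Z$ is in $\jcal$. As
$[\kappa]^{<\kappa}\subset\jcal$, we get $\Delta(Z)=\kappa$.

\begin{claim}
$\rh(Z)\le\lambda$ and $\ah(Z)\le\mu$.
\end{claim}

\begin{proof}[Proof of the Claim]
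Let $D_\zeta$, $\zeta<\lambda$, be dense in $Z$. These sets are not in
$\ical$, so by \eqref{eq:cell} there are cells $Q_\zeta$ with
$Q_\zeta\setminus D_\zeta\in\ical$. By (A) there are $\zeta\ne\eta$
with $Q_\zeta\cap Q_\eta\notin\ical$. Then
$D_\zeta\cap D_\eta\notin\ical$, and so
$D_\zeta\cap D_\eta\ne\emptyset$.

Next let $D_\zeta$, $\zeta<\mu$, be dense in $Z$. By (J3) there are
$p_\zeta\in\pbb$ with $E[p_\zeta]\setminus D_\zeta\in\jcal$. By (B)
and (J2) there are $\zeta\ne\eta$ with
$E[p_\zeta]\cap E[p_\eta]\notin\jcal$. Then
$D_\zeta\cap D_\eta\notin\jcal$, so this intersection is somewhere
dense in $Z$.
\end{proof}

\begin{claim}
$\rh(Z)\ge\lambda$ and $\ah(Z)\ge\mu$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take a maximal family $\{\langle p_j,K_j\rangle:j\in M\}$ such that
$K_j\subset Z$ is a $p_j$-piece and the sets $U_{p_j}$ are pairwise
disjoint. Then $H=\bigcup_{j\in M}K_j$ is dense in $Z$. Indeed,
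otherwise $Z\setminus\overline H$ is not in $\jcal$, so it includes a
$p$-piece $K$ for some $p$. Since $U_{p_j}\subset\overline{K_j}$, the
set $K$ misses every $U_{p_j}$. As $K$ is dense in $U_p$, the same
holds for $U_p$, contrary to maximality.

Let $\nu$ be a cardinal with $2\le\nu<\lambda$ (resp.\ $2\le\nu<\mu$).
For each $j\in M$ choose $i(j)\in S$ (resp.\ $i(j)\in T$) such that
$\nu_{i(j)}=\nu$ and $i(j)\notin\dom p_j$. For $\alpha<\nu$ put
\[
Z_\alpha=\bigcup_{j\in M}\bigl(K_j\cap E_{i(j)}^\alpha\bigr).
\]
The $j$th term of this union is a $q$-piece for
$q=p_j\cup\{\langle i(j),\alpha\rangle\}$, so it is dense in
$U_q=U_{p_j}$. Hence $H\subset\overline{Z_\alpha}$, and $Z_\alpha$ is
a dense subset of $Z$.

In the first case the sets $Z_\alpha$ are pairwise disjoint. In the
second case let $\alpha\ne\beta$. The set $Z_\alpha\cap Z_\beta$ is
covered by the open sets $U_{p_j}$, and by (J1) its trace on each of
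them is nowhere dense in $X$. So it is nowhere dense in $X$. It thus
belongs to $\jcal$ and is nowhere dense in $Z$ as well.
\end{proof}

This establishes (iii) and completes the proof.
\end{proof}

Let us finally note that the restriction to uncountable $\lambda$ and
$\mu$ in Theorem \ref{tm:main} leaves out no space for which the two
invariants differ. If $X$ is not $\omega$-resolvable, then $\rh(X)$ is
finite by the theorem of Illanes \cite{Il}. Finitely many dense sets
with nowhere dense pairwise intersections remain dense when these
intersections are removed, so in this case $\ah(X)=\rh(X)$.

\end{document}
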